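\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Fm}{\mathbf{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Val}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\mbc}{\mathbf{mbC}}
\newcommand{\cila}{\mathbf{Cila}}
\newcommand{\cplp}{\mathbf{CPL}^{+}}
\newcommand{\Hor}{\mathsf{Hor}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Row}{\mathsf{Row}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Which restrictions on Nmatrices yield truth-tables?\\ An algorithm and a dichotomy theorem}}
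\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Restricted non-deterministic matrices (RNmatrices) decide da Costa's logics $C_n$ by finite truth-tables. In general, however, a finite RNmatrix provides no decision procedure, and its tables have had to be justified one family of logics at a time. We study the general problem for finite RNmatrices given by finitely many schematic restrictions. First, we prove that it is decidable whether their tables are correct. Second, we give an algorithm which produces correct tables, by adding finitely many truth-values, whenever the restrictions are tree-like. This includes all restrictions in one or two variables on \emph{covering} formulas, that is, formulas all of whose variables occur in each compound subformula. Third, we prove that this format is maximal: admitting any other formula in two variables, or a third variable, produces an undecidable logic. The same dichotomy holds for axiomatic extensions of $\mbc$. In particular, every extension of $\mbc$ or of $C_n$ by finitely many axioms in one variable has finite truth-tables, while a single axiom in two variables makes all of these logics undecidable.
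\end{abstract}

\noindent\textbf{\textit{Keywords:}} restricted Nmatrices; da Costa's C-systems; logics of formal inconsistency; truth-tables; analyticity; decidability; domino problem.

\section{Introduction}

The paraconsistent calculi $C_n$, which da Costa introduced in 1963 \cite{dC}, have long served as a test for generalizations of the method of truth-tables. The non-deterministic matrices (Nmatrices) of Avron and Lev \cite{AL} give finite tables for many logics of formal inconsistency, but Avron proved that no finite Nmatrix characterizes $C_1$ \cite{Av}. The obstacle is the formula $\neg(p\wedge\neg p)$. Coniglio and Toledo \cite{CT} removed it by restricting the valuations of a finite Nmatrix. For $C_1$ one restriction suffices: if $\alpha$ has the inconsistent value $t$, then $\alpha\wedge\neg\alpha$ must have the classical value $T$. They obtained in this way row-branching truth-tables for every $C_n$. Such restricted Nmatrices (RNmatrices) have since been found for further paraconsistent logics \cite{CT2,CO}, and they underlie efficient theorem provers \cite{LOP}.

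As the final section of \cite{CT} points out, a finite RNmatrix need not yield a decision procedure. The tables are correct only if every row that survives the restrictions extends to a full valuation, and this has been proved separately for each family of logics. Behind this lies an older question: for which Hilbert calculi do finite truth-tables exist, and can they be found mechanically? Algorithms were given by Ciabattoni, Lahav, Spendier and Zamansky \cite{CLSZ} and by Caleiro and Marcelino \cite{CM}. Roughly, they treat axioms in which unary connectives are applied to a variable or to a formula such as $p\wedge q$, so they do not reach $\neg(p\wedge\neg p)$. Axioms with that formula were handled in \cite{AKZ}, for a fixed list of axioms and by means of infinite Nmatrices. Lahav and Zohar \cite{LZ} gave a sufficient syntactic condition for the extension property of two-valued semantics.

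This paper treats finite RNmatrices with finitely many schematic restrictions in general. Call a formula \emph{covering} if each of its compound subformulas contains all of its variables. Every formula in one variable is covering, and so are $\neg(q\wedge p)$ and $\neg(p\wedge(p\to q))$. The formula $\neg p\wedge q$ is not. We prove three results.

\begin{enumerate}
\item It is decidable whether the tables of such an RNmatrix are correct (Theorem~\ref{criterion}).
\item If the restrictions are \emph{tree-like}, one can compute a finite RNmatrix with the same logic and correct tables (Theorem~\ref{main}). Their columns are just the subformulas of the input, so the logic is in coNP. All restrictions on covering formulas in at most two variables are tree-like, however deeply the connectives are nested.
\item Let the connectives be at most binary. Fix the number of variables and the formulas that a restriction may use, allowing at least the covering formulas. Then either every RNmatrix of this format has finite truth-tables in the sense of item~2, or some RNmatrix of this format has an undecidable logic. The first alternative holds exactly for one variable, and for two variables with covering formulas only (Theorem~\ref{dichotomy}).
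\end{enumerate}

\noindent The existence of finite truth-tables for $C_n$ is an instance of the second result. The third shows that no method, based on tables or not, can handle a larger format of this kind.

Section~\ref{secpres} introduces finite presentations of RNmatrices, and Section~\ref{seccrit} proves the criterion. Section~\ref{sectables} contains the construction of truth-tables and discusses its antecedents in automated deduction. The dichotomy is proved in Section~\ref{seclimits} and transferred to Hilbert calculi in Section~\ref{sechilbert}. Section~\ref{secfinal} indicates what remains open.

\section{From restricted Nmatrices to finite presentations}\label{secpres}

We fix a finite signature $\Theta$ without $0$-ary connectives. The set of formulas over the variables $\mathcal V=\{p_1,p_2,\ldots\}$ is $\Fm$, and $p,q,o$ denote variables. A formula $\varphi$ which is not a variable is \emph{compound}, and $\arg\varphi$ is the set of its immediate subformulas, or \emph{arguments}. A set is \emph{closed} if it is closed under subformulas, and $\Sub(P)$ is the least closed set containing $P$. Variables have height $0$, and $\hgt\,\varphi=1+\hgt(\arg\varphi)$, where the height of a finite set is the largest height of its members. A \emph{context} is a formula $u(p)$ in the single variable $p$, and $u^n$ is its $n$-fold iterate.

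An \emph{Nmatrix} $(\mathcal A,D)$ consists of a set $A$ of values, a set $D\subseteq A$ of designated values, and a multioperation $\tilde c:A^n\to\wp(A)\setminus\{\emptyset\}$ for each $n$-ary connective $c$. It is \emph{unconstrained} if every $\tilde c$ always returns $A$. A \emph{valuation} is a map $\nu:\Fm\to A$ such that $\nu(c(\alpha_1,\ldots,\alpha_n))\in\tilde c(\nu(\alpha_1),\ldots,\nu(\alpha_n))$. An \emph{RNmatrix} \cite{CT} is an Nmatrix together with a set $\Val$ of valuations. In its logic, $\Gamma\vDash\varphi$ if every $\nu\in\Val$ which designates all members of $\Gamma$ designates $\varphi$. Decidability and complexity always refer to finite $\Gamma$.

\begin{defi}
A \emph{pattern} over $A$ is a function $f:P\to A$, where $P$ is a finite set of formulas. A partial map $v$ from $\Fm$ to $A$ \emph{matches} $f$ if there is a substitution $\sigma$ such that $\sigma[P]\subseteq\dom\,v$ and $v(\sigma\varphi)=f(\varphi)$ for all $\varphi\in P$.

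A \emph{finite presentation} $\M=(\mathcal A,D,\Pi)$ is a finite Nmatrix with a finite set $\Pi$ of patterns. It presents the RNmatrix whose set $\Val_\M$ consists of the valuations matching no pattern in $\Pi$.
\end{defi}

Any condition on the values of the formulas in a finite set $P$, imposed on all substitution instances, amounts to finitely many patterns with domain $P$. We call it a \emph{restriction on $P$}. In particular, each multioperation is a restriction on $\{p_1,\ldots,p_n,c(p_1,\ldots,p_n)\}$. We write $\Pi^+$ for $\Pi$ together with the patterns arising from the multioperations.

\begin{example}
The RNmatrices of \cite{CT} are finitely presented by restrictions on the set $\{p,\ p\wedge\neg p,\ \neg(p\wedge\neg p)\}$.
\end{example}

\begin{example}
Every finite Hilbert calculus has an unconstrained two-valued presentation. For each rule, forbid that the premises have value $1$ and the conclusion value $0$. Then $\Val_\M$ consists of the characteristic functions of the theories. Hence, by the Linial--Post theorem \cite{LP}, the logic of a finite presentation can be undecidable.
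\end{example}

\begin{defi}
A \emph{row} of $\M$ on a closed set $S$ is a map $v:S\to A$ which matches no pattern in $\Pi^+$. The presentation $\M$ is \emph{analytic} if every row extends to a member of $\Val_\M$.
\end{defi}

The rows on $\Sub(\varphi)$ form the row-branching truth-table of $\varphi$ in the sense of \cite{CT}. Analyticity is what makes these tables correct.

\begin{prop}\label{tables}
If $\M$ is analytic, then $\Gamma\vDash\varphi$ iff every row on $\Sub(\Gamma\cup\{\varphi\})$ which designates $\Gamma$ designates $\varphi$. The logic of $\M$ is in {\rm coNP}.
\end{prop}
\begin{proof}
The rows on a closed set $S$ are exactly the restrictions to $S$ of the members of $\Val_\M$. For fixed $\M$, one checks in polynomial time whether a map on $S$ is a row, by trying all maps from the variables of each pattern into $S$.
\end{proof}

We shall repair non-analytic presentations by adding information to the truth-values, as is done with the rexpansions of \cite{AZ}.

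\begin{defi}
An \emph{expansion} of $\M$ is a finite presentation $\M'$ with values $A\times E$ and designated values $D\times E$ such that:
\begin{enumerate}
\item its multioperations are those of $\M$ on the first coordinate and are unconstrained on the second;
\item the first coordinates of the members of $\Val_{\M'}$ are exactly the members of $\Val_\M$.
\end{enumerate}
\end{defi}

\noindent An expansion of $\M$ has the same logic as $\M$, and an expansion of an expansion is an expansion.

\section{A criterion for the correctness of truth-tables}\label{seccrit}

In this section $0$-ary connectives may be allowed. Even very simple presentations fail to be analytic.

\begin{example}
On the unconstrained two-valued Nmatrix, require $\nu(\neg\alpha)=\nu(\alpha\wedge\alpha)$ and $\nu(\alpha\wedge\alpha)=\nu(\alpha\vee\alpha)$. A row on $\{p,\neg p,p\vee p\}$ may give different values to $\neg p$ and $p\vee p$. No value is then available for $p\wedge p$.
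\end{example}

We show that every failure is an instance of one of finitely many situations like this one. The use of unification is modelled on ordered resolution, whose connection with locality is due to Basin and Ganzinger \cite{BG}.

\begin{defi}
For each $a\in A$ choose a pattern $f_a\in\Pi^+$, and rename variables so that the domains $P_a$ have no variable in common. Let $P=\bigcup_aP_a$. Choose a unifiable set $K\subseteq P$ which meets every $P_a$. Let $\mu$ be a most general unifier of $K$, and let $\varphi_K$ be the only member of $\mu[K]$. If $\varphi_K$ is not a proper subformula of any member of $\mu[P]$, then $(S_K,\varphi_K)$ is a \emph{critical pair} of $\M$, where $S_K=\Sub(\mu[P])\setminus\{\varphi_K\}$.
\end{defi}

\noindent Both $S_K$ and $S_K\cup\{\varphi_K\}$ are finite and closed. Up to renaming there are finitely many critical pairs, and they can be computed from $\M$.

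\begin{theorem}[Decidability of analyticity]\label{criterion}
A finite presentation is analytic iff, for each of its critical pairs $(S,\varphi)$, every row on $S$ extends to a row on $S\cup\{\varphi\}$. Hence analyticity is decidable.
\end{theorem}
\begin{proof}
The condition is clearly necessary. Assume that it holds. The union of a chain of rows is a row, since patterns are finite. It therefore suffices to extend a row $v$ on a closed set $S$ to one more formula $\varphi\notin S$ such that $S\cup\{\varphi\}$ is closed.

Suppose that this is impossible. For each $a\in A$, the extension $v_a$ of $v$ with $v_a(\varphi)=a$ matches some $f_a\in\Pi^+$. After renaming the domains $P_a$ apart, one substitution $\sigma$ witnesses all these matches. Let $P=\bigcup_aP_a$ and $K=\{\psi\in P:\sigma\psi=\varphi\}$. Since $v$ is a row, $K$ meets every $P_a$. Write $\sigma=\tau\circ\mu$, where $\mu$ is a most general unifier of $K$.

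Let $\psi\in P$, and let $\chi$ be a subformula of $\mu\psi$ with $\tau\chi=\varphi$. Then $\varphi$ is a subformula of $\sigma\psi\in S\cup\{\varphi\}$. As $S$ is closed, $\sigma\psi=\varphi$, and so $\psi\in K$. Now $\chi$ is a subformula of $\mu\psi=\varphi_K$ with the same image under $\tau$, whence $\chi=\mu\psi=\varphi_K$.

It follows that $(S_K,\varphi_K)$ is a critical pair and that $\tau[S_K]\subseteq S$. So $v\circ\tau$ is a row on $S_K$. For every $a$, its extension by $\varphi_K\mapsto a$ is $v_a\circ\tau$, which matches $f_a$ through $\mu$. This contradicts the assumption.
\end{proof}

A \emph{pure sequent calculus} has the usual structural rules, including cut, and finitely many schematic rules which apply with arbitrary side formulas. A partial two-valued map is \emph{legal} for it if it respects every rule instance whose formulas all lie in its domain. Lahav and Zohar \cite{LZ} show that such a calculus has the subformula property iff every legal map on a finite closed set extends to a legal total map, and they give a sufficient syntactic condition for this. The legal maps on closed sets are the rows of a two-valued finite presentation, so Theorem~\ref{criterion} supplies a necessary and sufficient condition.

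\begin{coro}
It is decidable whether a pure sequent calculus has the subformula property.
\end{coro}

\section{Finite truth-tables for tree-like restrictions}\label{sectables}

\subsection{Covering formulas and tree-like sets}

\begin{defi}\label{treelike}
A \emph{cell} is a finite nonempty closed set $Q$ in which every compound formula contains all the variables of $Q$. Thus $\varphi$ is covering iff $\Sub(\varphi)$ is a cell.

A finite set $P$ is \emph{tree-like} if there are cells $Q_1,\ldots,Q_n$ and substitutions $\sigma_1,\ldots,\sigma_n$, with $\sigma_i$ injective on $Q_i$, such that the sets $P_i=\sigma_i[Q_i]$ satisfy:
\begin{enumerate}[(1)]
\item $\Sub(P)=P_1\cup\cdots\cup P_n$;
\item every compound member of $\Sub(P)$ is $\sigma_i\psi$ for some $i$ and some compound $\psi\in Q_i$;
\item for $i>1$, the set $P_i$ has at most one formula in common with $P_1\cup\cdots\cup P_{i-1}$.
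\end{enumerate}
A presentation is \emph{tree-like} if the domains of its patterns are. It is \emph{cellular} if $\Sub(P)$ is a cell for each such domain $P$.
\end{defi}

\begin{example}\label{extree}
(1) The sets $\{p_1,\ldots,p_n,c(p_1,\ldots,p_n)\}$ are cells. So are finite nonempty sets of variables, and $\Sub(P)$ for any finite nonempty set $P$ of contexts.

(2) Every finite set of covering formulas with variables among $p,q$ is tree-like. Take the subformulas of the members containing both variables, of those containing only $p$, and of those containing only $q$. These form at most three cells, which meet only in $p$ or in $q$.

(3) The set $\{\neg(\neg p\wedge\neg q),p,q\}$ is tree-like, although its first member is not covering. Use the cell $\Sub(\neg(p\wedge q))$, with $p\mapsto\neg p$ and $q\mapsto\neg q$, followed by $\{p,\neg p\}$ and $\{q,\neg q\}$.
\end{example}

\subsection{Some antecedents}

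A pattern can be read as a first-order clause with unary predicates, and the variables of a query as constants. Cellular presentations then fall within the class $S^+$, which is decidable by resolution \cite{FLTZ}. The subclass of flat and one-variable clauses was studied in \cite{CC,SV}. So mere decidability for cellular presentations follows from known results, and the covering condition has its origin in that literature. The point of this section is a stronger conclusion: a fixed finite set of truth-values and a fixed finite set of patterns suffice, on the subformulas of the input alone.

The proof borrows three further ideas. Our coherent sets are a form of type elimination \cite{Pr}. The flags of Lemma~\ref{flags} imitate the evaluation of acyclic queries \cite{Ya}. Finally, storing the values of nearby formulas in a truth-value generalizes the snapshots of \cite{CT} and the look-aheads of \cite{CLSZ,CM}.

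\subsection{The case of cells}

Let $X$ be a finite nonempty set of formulas. Its \emph{cone} $C(X)$ is the least set containing every compound $\varphi$ such that either $\arg\varphi=X$, or $\arg\varphi$ is contained in $X\cup C(X)$ and meets $C(X)$. Put $V_k=\{p_1,\ldots,p_k\}$. Then $C(V_k)$ consists of the compound covering formulas whose set of variables is $V_k$. Write $X\prec Y$ if $Y\subseteq X\cup C(X)$ and $Y$ meets $C(X)$. The following facts are immediate by induction on formulas.

\begin{enumerate}[(C1)]
\item Each $\varphi\in C(X)$ has a subformula $\psi$ with $\arg\psi=X$. In particular, every member of $X$ is a proper subformula of $\varphi$.
\item If $\sigma$ maps $V_k$ onto $X$ and $\psi\in C(V_k)$, then $\sigma\psi\in C(X)$ and $\hgt\,\sigma\psi=\hgt\,\psi+\hgt\,X$. If $\sigma$ is moreover injective on $V_k$, it maps $V_k\cup C(V_k)$ bijectively onto $X\cup C(X)$.
\item If $X\prec Y$, then $C(Y)\subseteq C(X)$.
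\end{enumerate}

\begin{lemma}\label{laminar}
If $C(X)$ meets $C(Y)$, then $X=Y$ or $X\prec Y$ or $Y\prec X$.
\end{lemma}
\begin{proof}
Take $\varphi\in C(X)\cap C(Y)$ of least height, and let $Z=\arg\varphi$. If $Z=X$, then $X=Y$ or $Y\prec X$, because $\varphi\in C(Y)$. The case $Z=Y$ is symmetric. Otherwise $Z$ contains some $\alpha\in C(X)$ and some $\beta\in C(Y)$. By minimality $\alpha\notin C(Y)$, so $\alpha\in Y$. Likewise $\beta\in X$. By (C1), each of $\alpha,\beta$ is a proper subformula of the other, which is absurd.
\end{proof}

Now fix a cellular presentation $\M$. Let $m\geq1$ bound the number of variables, and $d\geq1$ the height, of the domain of every pattern in $\Pi^+$. We also take $m$ to bound the arities. We may assume that the variables of each pattern form one of the sets $V_k$. From here on $X$ and $Y$ range over sets of between $1$ and $m$ formulas. The \emph{bag} of $X$ is the finite set
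\[B(X)=X\cup\{\varphi\in C(X):\hgt\,\varphi\leq\hgt\,X+d\}.\]
Write $B_k=B(V_k)$. A pattern with variables $V_k$ has its domain in $B_k$. By (C2), a substitution mapping $V_k$ onto $X$ maps $B_k$ into $B(X)$, and does so bijectively if it is injective on $V_k$.

\begin{defi}
A \emph{tile} is a map $t:B_k\to A$ with $1\leq k\leq m$. A set $\T$ of tiles is \emph{coherent} if the following hold for all $k,l\leq m$.
\begin{enumerate}[(T1)]
\item No tile $t\in\T$ on $B_k$ extends a pattern of $\Pi^+$ with variables $V_k$.
\item If $t\in\T$ is a tile on $B_k$ and $\sigma[V_l]\subseteq B_k$, then some $t'\in\T$ on $B_l$ satisfies $t'(\psi)=t(\sigma\psi)$ for all $\psi\in B_l$ with $\sigma\psi\in B_k$.
\item If each of $a_1,\ldots,a_l$ is a value of some tile in $\T$, then some $t\in\T$ on $B_l$ satisfies $t(p_i)=a_i$ for all $i$.
\end{enumerate}
A partial map $v$ is \emph{$\T$-good at $X$} if $B(X)\subseteq\dom\,v$ and $(v\circ\varepsilon)|_{B_k}\in\T$ for some substitution $\varepsilon$ mapping $V_k$ bijectively onto $X$.
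\end{defi}

There are finitely many tiles, and coherence is decidable. For $\nu\in\Val_\M$, let $\T(\nu)$ be the set of all tiles $(\nu\circ\sigma)|_{B_k}$, where $\sigma$ is any substitution. This set is coherent, and $\nu$ is $\T(\nu)$-good at every $X$.

If $\T$ is coherent and $v$ is $\T$-good at $X$, then
\begin{equation}\label{pull}
(v\circ\sigma)|_{B_l}\in\T\quad\text{whenever $l\leq m$ and $\sigma$ maps $V_l$ onto $X$.}
\end{equation}
Indeed, $\sigma$ agrees on $V_l$ with $\varepsilon\circ\eta$ for some $\eta$ mapping $V_l$ onto $V_k$. Then $\eta[B_l]\subseteq B_k$, and (T2) applies.

Call a family $\X$ of sets \emph{grounded} if $\arg\varphi\in\X$ whenever $\varphi$ is a compound subformula of a member of a set in $\X$.

\begin{lemma}[Extension]\label{extension}
Let $\T$ be coherent and $\X$ grounded. Let $v$ be a map with domain $\mathcal V\cup\bigcup_{Y\in\X}B(Y)$ which is $\T$-good at every $Y\in\X$, and all of whose values are values of tiles in $\T$. Then $v$ extends to some $\nu\in\Val_\M$ which is $\T$-good at every $X$.
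\end{lemma}
\begin{proof}
Let $X\notin\X$ be such that $\X\cup\{X\}$ is grounded. We extend $v$ to $B(X)$ so that it becomes good at $X$. Let $\varepsilon$ map $V_l$ bijectively onto $X$. We need a tile $t'\in\T$ on $B_l$ with
\begin{equation}\label{agree}
t'(\psi)=v(\varepsilon\psi)\quad\text{whenever $\psi\in B_l$ and $\varepsilon\psi\in\dom\,v$},
\end{equation}
for then we can put $v(\varepsilon\psi)=t'(\psi)$ for all $\psi\in B_l$.

A compound $\varphi\in X$ lies in $B(\arg\varphi)$, and $\arg\varphi\in\X$. So $X\subseteq\dom\,v$. Let $O=(B(X)\setminus X)\cap\dom\,v$. If $O$ is empty, (T3) provides $t'$.

Suppose that $O\neq\emptyset$. Every member of $O$ lies in $B(Y)$ for some $Y\in\X$. Consider any $Y\in\X$ whose bag meets $O$. The set $Y$ does not meet $C(X)$, since otherwise (C1) and groundedness would give $X\in\X$. Hence $C(Y)$ meets $C(X)$, and $X\prec Y$ fails. Lemma~\ref{laminar} gives $Y\prec X$, and in particular $\hgt\,Y<\hgt\,X$.

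Among these sets $Y$ choose $Y_0$ of greatest height. By (C3) we have $O\subseteq C(Y_0)$, and every member of $O$ has height at most $\hgt\,Y_0+d$. So $O\subseteq B(Y_0)$. The members of $X$ lie in $Y_0\cup C(Y_0)$ and have smaller height than those of $O$, so $X\subseteq B(Y_0)$ as well.

Let $\varepsilon_0$ map $V_k$ bijectively onto $Y_0$, and let $t=(v\circ\varepsilon_0)|_{B_k}\in\T$. Define $\sigma(p_i)\in B_k$ by $\varepsilon_0\sigma(p_i)=\varepsilon(p_i)$ for $i\leq l$. Then $V_k\prec\sigma[V_l]$, so $\sigma[B_l]\subseteq V_k\cup C(V_k)$ by (C2) and (C3). If $\psi\in B_l$ and $\varepsilon\psi\in\dom\,v$, then $\varepsilon_0\sigma\psi=\varepsilon\psi\in X\cup O\subseteq B(Y_0)$. By (C2), $\sigma\psi\in B_k$, and $t(\sigma\psi)=v(\varepsilon\psi)$. The tile $t'$ given by (T2) therefore satisfies (\ref{agree}).

The hypotheses of the lemma now hold for $\X\cup\{X\}$. List all the sets $X$ so that each comes after the sets $\arg\varphi$, for $\varphi$ a compound subformula of one of its members. This is possible because those sets are finite in number and have smaller height. Treat in this order the sets not in $\X$. The result is a total map $\nu$ which is good at every $X$. By (\ref{pull}) and (T1), it matches no pattern in $\Pi^+$.
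\end{proof}

\begin{prop}\label{cellular}
From a cellular presentation $\M$ one can compute an analytic expansion of $\M$.
\end{prop}
\begin{proof}
If there is no nonempty coherent set, then $\Val_\M=\emptyset$. In that case we add the pattern with empty domain, after which there are no rows. Assume from now on that a nonempty coherent set exists.

Let $U$ be the union of the bags $B(X)$ with $X\subseteq V_m$. For $\varphi=c(\alpha_1,\ldots,\alpha_n)$ let $\sigma_\varphi$ be the substitution $p_i\mapsto\alpha_{\min(i,n)}$. Every nonempty subset of $\arg\varphi$ is the bijective image of a subset of $V_m$ under $\sigma_\varphi$. So, by (C2), $\sigma_\varphi[U]$ is the union of the bags $B(Y)$ with $Y\subseteq\arg\varphi$.

The values of $\M'$ are the triples $(a,\T,g)$, where $a\in A$, $\T$ is a set of tiles, and $g:U\to A$. Write $(v(\varphi),\T_\varphi,g_\varphi)$ for the value of $\varphi$. The restrictions of $\M'$ are the following.
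\begin{enumerate}[(R1)]
\item For all $\alpha,\beta$: the set $\T_\alpha$ is coherent, $\T_\alpha=\T_\beta$, and $v(\alpha)$ is a value of a tile in $\T_\alpha$.
\item For $\varphi=c(\alpha_1,\ldots,\alpha_n)$: the map $g_\varphi$ is $\T_\varphi$-good at every $X\subseteq V_m$, and
\[g_\varphi(c(p_1,\ldots,p_n))=v(\varphi),\qquad g_\varphi(p_i)=v(\alpha_i)\ \text{ for }i\leq n.\]
\item For compound $\varphi,\varphi'$ and $\psi,\psi'\in U$: if $\sigma_\varphi\psi=\sigma_{\varphi'}\psi'$, then $g_\varphi(\psi)=g_{\varphi'}(\psi')$.
\end{enumerate}
Clearly (R1) and (R2) are given by finitely many patterns. For (R3), let $\varphi_0$ and $\varphi_0'$ each be a connective applied to distinct variables, with no variable in common, and let $\psi,\psi'\in U$. If $\sigma_{\varphi_0}\psi$ and $\sigma_{\varphi'_0}\psi'$ have a most general unifier $\mu$, impose the equation of (R3) as a restriction on $\{\mu\varphi_0,\mu\varphi_0'\}$. Up to renaming these restrictions are finite in number, and their instances are exactly the cases of (R3). Note that their domains contain only the two formulas being compared, so (R3) holds in every row.

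Let $\T$ be coherent, and let $\nu\in\Val_\M$ be $\T$-good at every $X$. A \emph{lifting} of $\nu$ is obtained by putting $v=\nu$, $\T_\varphi=\T$ for all $\varphi$, and $g_\varphi=(\nu\circ\sigma_\varphi)|_U$ for compound $\varphi$, with $g_p$ arbitrary for variables $p$. By (\ref{pull}), every lifting belongs to $\Val_{\M'}$. Taking $\T=\T(\nu)$, we see that every $\nu\in\Val_\M$ is the first coordinate of a member of $\Val_{\M'}$.

Now consider a row of $\M'$ on a closed set $S$. By (R1) it has a constant coherent component $\T$. (If $S$ is empty, take any nonempty coherent $\T$.) Let $\X$ be the family of all nonempty subsets of the sets $\arg\varphi$, for compound $\varphi\in S$. It is grounded. By (R3), the equations
\[w(\sigma_\varphi\psi)=g_\varphi(\psi)\qquad(\varphi\in S\text{ compound},\ \psi\in U)\]
define a map $w$ on $\bigcup_{Y\in\X}B(Y)$. By (R2), $w$ is good at every $Y\in\X$, and it agrees with $v$ on the compound members of $S$ and on the variables in its domain. Extend $w$ to all variables, using $v$ on those in $S$ and any value of a tile in $\T$ on the others.

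Lemma~\ref{extension} extends $w$ to some $\nu\in\Val_\M$ which is $\T$-good everywhere. The lifting of $\nu$ which keeps the given $g_p$ for $p\in S$ extends the row. So $\M'$ is analytic. The case $S=\Fm$ shows that the first coordinate of each member of $\Val_{\M'}$ lies in $\Val_\M$, so $\M'$ is an expansion.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{flags}
From a tree-like presentation one can compute a cellular expansion.
\end{lemma}
\begin{proof}
We replace one pattern $f:P\to A$ at a time. The other patterns are imposed on the first coordinate and keep their domains. Take $Q_i,\sigma_i,P_i$ as in Definition~\ref{treelike}; they can be found by exhaustive search. If some $P_i$ with $i>1$ is disjoint from the earlier sets, insert before it the cell $\{p,q\}$, mapped to an earlier formula and a member of $P_i$. So we may assume that each $P_i$ with $i>1$ shares exactly one formula $\xi_i$ with the earlier sets. Let $j(i)<i$ be least with $\xi_i\in P_{j(i)}$, and call $i$ a \emph{child} of $j(i)$.

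The second coordinate of a value is a subset of $\{2,\ldots,n\}$, whose members we call flags. A substitution $\tau$ \emph{satisfies} $i$ if:
\begin{itemize}
\item[-] the first coordinate of the value of $\tau\psi$ is $f(\sigma_i\psi)$, for all $\psi\in Q_i$ with $\sigma_i\psi\in P$;
\item[-] $\tau(\sigma_i^{-1}\xi_k)$ carries the flag $k$, for every child $k$ of $i$.
\end{itemize}
Replace $f$ by the following restrictions on the cells $Q_i$. No $\tau$ satisfies $1$; and if $\tau$ satisfies $i>1$, then $\tau(\sigma_i^{-1}\xi_i)$ carries the flag $i$.

Suppose that these restrictions hold and that the first coordinate matches $f$ through $\sigma$. By downward induction, $\sigma\circ\sigma_i$ satisfies $i$ for every $i$. For $i=1$ this is a contradiction.

Conversely, let $\nu$ be a valuation which does not match $f$. For $i=n,\ldots,2$ in turn, give the flag $i$ to exactly those formulas for which the restriction demands it. Suppose that some $\tau_1$ satisfies $1$. For $i=2,\ldots,n$ we can then choose $\tau_i$ satisfying $i$ with $\tau_i(\sigma_i^{-1}\xi_i)=\tau_{j(i)}(\sigma_{j(i)}^{-1}\xi_i)$. By conditions (1) and (3) of Definition~\ref{treelike}, the maps $\tau_i\circ\sigma_i^{-1}$ on the sets $P_i$ combine into one map on $\Sub(P)$. By condition (2), this map commutes with the connectives. It is therefore given by a substitution, through which $\nu$ matches $f$, a contradiction.
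\end{proof}

Lemma~\ref{flags} and Propositions~\ref{cellular} and~\ref{tables} give the following.

\begin{theorem}[Truth-tables for tree-like restrictions]\label{main}
There is an algorithm which transforms every tree-like finite presentation into an analytic expansion. The logic of a tree-like presentation is thus decided by finite-valued row-branching truth-tables on the subformulas of the input, and it is in {\rm coNP}.
\end{theorem}

\begin{remark}
As in \cite{CT}, the tables give rise to labelled tableaux. A formula $c(\alpha_1,\ldots,\alpha_n)$ labelled $a$ branches over the tuples $(a_1,\ldots,a_n)$ with $a\in\tilde c(a_1,\ldots,a_n)$, each branch labelling $\alpha_i$ with $a_i$. A branch closes if it gives two labels to one formula or matches a pattern. A completed open branch is a row, so this system is sound and complete for every analytic presentation.
\end{remark}

\section{The limits of the method}\label{seclimits}

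In this section all connectives are unary or binary, and at least one is binary. We use the undecidability of the domino completion problem, which is obtained by simulating a universal Turing machine row by row \cite{Ro}. There are a finite set $\Lambda=\{1,\ldots,\ell\}$ and relations $\Hor,\Ver\subseteq\Lambda^2$ for which it is undecidable whether a given word $w=w_0w_1\cdots$ in $\Lambda^+$ \emph{extends to a tiling}. This means that some $\kappa:\mathbb N^2\to\Lambda$ satisfies $\kappa(n,0)=w_n$ for $n<|w|$, and
\[(\kappa(n,k),\kappa(n+1,k))\in\Hor,\qquad(\kappa(n,k),\kappa(n,k+1))\in\Ver\qquad\text{for all }n,k.\]

\subsection{The case of two variables}

Let $\theta$ be a formula in $p$ and $q$ which is not covering, although all its proper subformulas are. If each argument of $\theta$ were a variable or contained both variables, then $\theta$ would be covering. So, exchanging $p$ and $q$ if necessary, one argument is a compound context $u(p)$. There is then a second argument $s(p,q)$, which is covering and contains $q$, though perhaps not $p$. We write
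\[\theta=u(p)*s(p,q),\]
where $\alpha*\beta$ abbreviates either $c(\alpha,\beta)$ or $c(\beta,\alpha)$ for the main connective $c$ of $\theta$.

The idea is to let $\alpha$ store an infinite sequence in the values of $\alpha,u(\alpha),u^2(\alpha),\ldots$ A restriction on $\theta$ can compare the sequence of $u(\alpha)$ with that of an auxiliary formula. Covering restrictions can compare two auxiliary formulas. Together they compare two stored sequences term by term, and this suffices to link the rows of a tiling.

Let $h=\hgt\,\theta$ and $\pi(p)=p*p$. For $i\geq0$ define
\[r_i(p)=\pi^{h+1+i}(p)*p,\qquad z_i(p,q)=\pi^{h+1+i}(p*q)*p,\qquad s_i(p,q)=s(p,z_i(p,q)).\]
All these formulas are covering, and $z_i$ and $s_i$ contain both variables.

\begin{lemma}\label{decode}
For $i\in\{0,1\}$, the formula $u^n(s_i(\alpha,\beta))$ determines $n$, $i$ and $\alpha$. For a variable $o$, the formula $u^n(r_0^k(o))$ determines $n$ and $k$.
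\end{lemma}
\begin{proof}
Call a formula \emph{skew} if it has two arguments whose heights differ by more than $h$. Let $\delta(\varphi)\leq\infty$ be the least depth of a skew subformula occurrence in $\varphi$. In $u(\varphi)$, no occurrence above the substituted copies of $\varphi$ is skew. Hence $\delta(u(\varphi))=\delta(\varphi)+e$, where $e\geq1$ is the least depth of $p$ in $u$.

The formula $z=z_i(\alpha,\beta)$ is skew, and $\hgt\,z>\hgt\,\alpha+h$. Every compound subformula of $s$ contains $q$. Its instance in $s(\alpha,z)$ is therefore skew exactly when $p$ is one of its arguments. The substituted copies of $z$ are skew, and those of $\alpha$ lie below skew occurrences. So $\delta(s_i(\alpha,\beta))$ is a finite number depending only on $s$.

Thus $\delta$ determines $n$. Then $s_i(\alpha,\beta)$ is determined, hence so is $z$, and hence so is $\alpha$. The index $i$ is determined too, since $\pi(\alpha*\beta)=\alpha*\beta'$ would imply $\alpha*\beta=\alpha$.

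Finally, $\delta(u^n(r_0^k(o)))$ is $ne$ if $k\geq1$ and $\infty$ if $k=0$. Together with the height $n\,\hgt\,u+k\,\hgt\,r_0$, this determines $n$ and $k$.
\end{proof}

\begin{defi}
The presentation $\N_\theta$ has unconstrained multioperations. A value consists of two letters $\lambda_0,\lambda_1\in\Lambda$ and a set of flags. The flags are $\mathsf{Des}$, $\Row$, $G_0$, $G_1$, and $[\rho,i,j]$ for $\rho\in\{{=},\Hor,\Ver\}$ and $i,j\in\{0,1\}$. A value is designated iff it carries $\mathsf{Des}$. The restrictions are:
\begin{enumerate}[(U1)]
\item If $p*q$ carries $[\rho,i,j]$, then $(\lambda_i(p),\lambda_j(q))\in\rho$. Moreover $s_i(p,q)*s_j(q,p)$ carries $[\rho,1,1]$, the formula $p*z_i(p,q)$ carries $G_i$, and $q*z_j(q,p)$ carries $G_j$.
\item If $p*q$ carries $G_i$, then $\theta$ carries $[{=},i,1]$.
\item If $p$ carries $\Row$, then $p*u(p)$ carries $[\Hor,0,0]$, the formula $p*r_0(p)$ carries $[\Ver,0,0]$, and $r_0(p)$ carries $\Row$.
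\item If $r_0(p)$ is designated, then $p$ carries $\Row$. If $r_a(p)$ is designated and $a\in\Lambda$, then $\lambda_0(p)=a$.
\end{enumerate}
For $w\in\Lambda^+$ let $\Gamma_w=\{r_0(o)\}\cup\{r_{w_n}(u^n(o)):n<|w|\}$.
\end{defi}

\noindent These restrictions use only the variables $p,q$. Apart from $\theta$ in (U2), they mention only covering formulas.

\begin{prop}\label{undec}
The following are equivalent: {\rm(i)} $w$ extends to a tiling; {\rm(ii)} $\Gamma_w\nvDash o$ in $\N_\theta$; {\rm(iii)} some member of $\Val_{\N_\theta}$ designates $\Gamma_w$.
\end{prop}
\begin{proof}
Clearly (ii) implies (iii). Assume (iii), and fix such a valuation. We claim that if $\alpha*\beta$ carries $[\rho,i,j]$, then
\begin{equation}\label{link}
\bigl(\lambda_i(u^n(\alpha)),\lambda_j(u^n(\beta))\bigr)\in\rho\quad\text{for all }n.
\end{equation}
We use induction on $n$, for all formulas and flags at once. The case $n=0$ is part of (U1). For the step, put $\alpha'=s_i(\alpha,\beta)$ and $\beta'=s_j(\beta,\alpha)$. By (U1) and (U2), the three formulas
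\[u(\alpha)*\alpha',\qquad\alpha'*\beta',\qquad u(\beta)*\beta'\]
carry $[{=},i,1]$, $[\rho,1,1]$ and $[{=},j,1]$, respectively. The induction hypothesis, applied to all three, gives
\[\bigl(\lambda_i(u^{n+1}(\alpha)),\lambda_j(u^{n+1}(\beta))\bigr)=\bigl(\lambda_1(u^n(\alpha')),\lambda_1(u^n(\beta'))\bigr)\in\rho.\]
This proves the claim. By (U4) and (U3), every $r_0^k(o)$ carries $\Row$. By (U3), (U4) and the claim, $\kappa(n,k)=\lambda_0(u^n(r_0^k(o)))$ is a tiling which extends $w$.

Assume (i), and let $\kappa$ be such a tiling. For all $n,k,\alpha,\beta$ and $i\in\{0,1\}$ put
\[\lambda_0(u^n(r_0^k(o)))=\kappa(n,k),\qquad\lambda_1(u^n(s_i(\alpha,\beta)))=\lambda_i(u^{n+1}(\alpha)),\]
and let all other letters be $1$. These clauses are unambiguous by Lemma~\ref{decode}. They form a recursion on height, since $\hgt\,u(\alpha)<\hgt\,s_i(\alpha,\beta)$. Assign the flags exactly as follows:
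\begin{itemize}
\item[-] $[\rho,i,j]$ to the formulas $\alpha*\beta$ for which (\ref{link}) holds;
\item[-] $G_i$ to the formulas $\alpha*z_i(\alpha,\beta)$;
\item[-] $\Row$ to the formulas $r_0^k(o)$, and $\mathsf{Des}$ to the members of $\Gamma_w$.
\end{itemize}
Then (U1) and (U2) hold by the clause for $\lambda_1$, and (U3) holds because $\kappa$ is a tiling. Since $r_a(\alpha)$ determines $a$ and $\alpha$, (U4) holds as well. This valuation designates $\Gamma_w$ but not $o$, which proves (ii).
\end{proof}

\subsection{The case of three variables, and the dichotomy}

With a third variable, no new formula is needed. Take $\theta=\pi(p)*q$, add a flag $\mathsf{Sq}$, and replace (U2) by:
\begin{enumerate}
\item[(U2$'$)] The formula $p*\pi(p)$ carries $\mathsf{Sq}$. If $p*q$ carries $G_i$ and $p*p'$ carries $\mathsf{Sq}$, then $p'*q$ carries $[{=},i,1]$.
\end{enumerate}
Call the resulting presentation $\N_3$. It mentions only covering formulas, in the variables $p,p',q$. The restriction (U2$'$) implies (U2). Conversely, (U2) yields (U2$'$) if $\mathsf{Sq}$ is given to exactly the formulas $\alpha*\pi(\alpha)$. So Proposition~\ref{undec} holds for $\N_3$ too.

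\begin{defi}
A \emph{format} is a pair $(k,\Phi)$, where $k\geq1$ and $\Phi$ is a closed set containing all covering formulas. A presentation \emph{has this format} if the domain of each of its patterns is contained in $\Phi$ and involves at most $k$ variables. The format is \emph{tame} if either $k=1$, or $k=2$ and every member of $\Phi$ with two variables is covering.
\end{defi}

\begin{theorem}[Dichotomy for RNmatrices]\label{dichotomy}
For a format $(k,\Phi)$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Every finite presentation of this format has an analytic expansion.
\item The logic of every finite presentation of this format is in {\rm coNP}.
\item The logic of every finite presentation of this format is decidable.
\item The format is tame.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (d) implies (a) by Example~\ref{extree} and Theorem~\ref{main}. Condition (a) implies (b) by Proposition~\ref{tables}, and (b) implies (c). Suppose that (d) fails. If $k\geq3$, then $\N_3$ has the given format. Otherwise $k=2$, and $\Phi$ contains a non-covering formula in two variables. A minimal non-covering subformula $\theta$ of it belongs to $\Phi$, so $\N_\theta$ has the given format. In both cases (c) fails, by Proposition~\ref{undec}.
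\end{proof}

\section{Axiomatic extensions of $\mbc$ and of $C_n$}\label{sechilbert}

For a logic $L$ and a set $Ax$ of formulas, $\varphi$ follows from $\Gamma$ in $L+Ax$ if it follows in $L$ from $\Gamma$ and the substitution instances of $Ax$. If $L$ is the logic of $\M$, then $L+Ax$ is presented by adding the restrictions that all instances of $Ax$ be designated. So Theorem~\ref{main} has the following consequence.

\begin{coro}\label{onevar}
Let $L$ be the logic of a finite Nmatrix, or of any tree-like presentation. Every extension of $L$ by finitely many axioms in one variable has an analytic finite presentation, which can be computed from that of $L$ and the axioms.
\end{coro}

\subsection{Calculi with finite truth-tables}

Let $\Theta$ contain $\wedge,\vee,\to$. A map $b:\Fm\to\{0,1\}$ is \emph{classical} if it respects the truth-tables of these three connectives. Positive classical logic $\cplp$ over $\Theta$ is the logic of the classical maps. The \emph{atoms} of a formula are the subformulas reached by decomposing its outer connectives $\wedge,\vee,\to$ for as long as possible. Under a classical map, the truth of a formula depends only on the values of its atoms. An axiom thus amounts to a restriction on its set of atoms, and Theorem~\ref{main} applies again.

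\begin{coro}\label{hilbert}
Let $Ax$ be a finite set of formulas, each of which has a tree-like set of atoms. Then one can compute an analytic finite presentation of $\cplp+Ax$.
\end{coro}

\begin{example}
The logic $\mbc$, over $\{\wedge,\vee,\to,\neg,\circ\}$, is $\cplp$ with $p\vee\neg p$ and $\circ p\to(p\to(\neg p\to q))$. The logic $\cila$ adds
\[\neg(p\wedge\neg p)\to\circ p,\quad\neg{\circ}p\to(p\wedge\neg p),\quad\neg\neg p\to p,\quad(\circ p\wedge\circ q)\to\circ(p\,\#\,q)\]
for $\#\in\{\wedge,\vee,\to\}$. The logic $C_n$ extends $\cplp$ by axioms in $p,q$ whose atoms are contexts applied to $p$, to $q$, or to $p\,\#\,q$ (see \cite{CT}). All these atoms are covering, so Corollary~\ref{hilbert} yields truth-tables for these logics without any further argument. It continues to do so if we add, in any combination, axioms such as
\[\neg(p\wedge q)\to\neg(q\wedge p),\qquad\neg(p\wedge(p\to q))\to(\neg p\vee\neg q),\qquad\neg(\neg p\wedge\neg q)\to(p\vee q).\]
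\end{example}

\subsection{Undecidable calculi}

For arbitrary calculi with modus ponens, the boundary between one and two variables was found by Gladstone \cite{Gl} and Hughes \cite{Hu}. Here the base logic is prescribed, and we must encode the values of Section~\ref{seclimits} in it.

Let $\N$ be $\N_\theta$ or $\N_3$, over a subsignature $\Theta_0$ of a signature containing $\wedge,\vee,\to,\neg$. Number its values $1,\ldots,N$, and let $D$ be the set of designated ones. Let $F_0$ be the set of $\Theta_0$-formulas in the variable $o$, and let $o'$ be another variable. Define
\[e_0(p)=p\to p,\qquad e_{a+1}(p)=p\to e_a(p),\qquad\chi_a(p)=\neg e_a(p),\qquad\chi(p)=\bigvee_{a=1}^N\chi_a(p).\]
The formula $e_a(\beta)$ determines $a$ and $\beta$, and it is true under every classical map. Let $\alpha_\N$ be the conjunction of the following formulas:
\begin{enumerate}[(X1)]
\item $\chi(p)\to\chi(c(p))$ for unary $c\in\Theta_0$, and $(\chi(p)\wedge\chi(q))\to\chi(c(p,q))$ for binary $c\in\Theta_0$;
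\item $\bigl(\bigwedge_{\varphi\in P}\chi_{f(\varphi)}(\varphi)\bigr)\to\chi_0(p)$, for each pattern $f:P\to\{1,\ldots,N\}$ of $\N$;
\item $\chi_0(p)\to q$.
\end{enumerate}
A classical map $b$ \emph{encodes} $\nu\in\Val_\N$ if $b(o')=0$ and, for all $\beta$ and $0\leq a\leq N$, we have $b(\chi_a(\beta))=1$ exactly when $\beta\in F_0$ and $\nu(\beta)=a$.

\begin{lemma}\label{coding}
Let $L$ contain $\cplp$. Suppose that every $\nu\in\Val_\N$ is encoded by a classical map whose true formulas form an $L$-theory. Then $L+\alpha_\N$ is undecidable.
\end{lemma}
\begin{proof}
Let $\Delta_w=\{\chi(o)\}\cup\{\bigvee_{a\in D}\chi_a(\gamma):\gamma\in\Gamma_w\}$. By Proposition~\ref{undec}, it suffices to show that $\Delta_w\nvdash o'$ in $L+\alpha_\N$ iff some $\nu\in\Val_\N$ designates $\Gamma_w$.

Given such a $\nu$, take $b$ as in the hypothesis. It makes $\Delta_w$ true and $o'$ false. The instances of (X1) are true because $F_0$ is closed under $\Theta_0$. Those of (X2) and (X3) have false antecedents. So $\Delta_w\nvdash o'$.

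Conversely, suppose that $\Delta_w\nvdash o'$. Some classical $b$ then makes $\Delta_w$ and all instances of $\alpha_\N$ true, and $o'$ false. By (X3), every $\chi_0(\beta)$ is false. By (X1), each $\beta\in F_0$ has some $a\geq1$ with $b(\chi_a(\beta))=1$. Let $v(\beta)$ be such an $a$, chosen in $D$ when possible. By (X2), $v$ matches no pattern of $\N$. Composing $v$ with the substitution that sends every variable to $o$ gives a member of $\Val_\N$ which designates $\Gamma_w$.
\end{proof}

\begin{theorem}[Dichotomy for extensions of $\mbc$]
Let $(k,\Phi)$ be a format such that $u(\varphi)\in\Phi$ for every context $u$ and every $\varphi\in\Phi$. Consider the extensions of $\mbc$ by finitely many axioms, each with at most $k$ variables and with all its atoms in $\Phi$. If the format is tame, they all have analytic finite presentations. Otherwise one of them, given by a single axiom, is undecidable.
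\end{theorem}
\begin{proof}
The tame case follows from Example~\ref{extree} and Corollary~\ref{hilbert}. Otherwise choose $\N$ as in the proof of Theorem~\ref{dichotomy}, with $\Theta_0$ the whole signature. Then $\alpha_\N$ has at most $k$ variables, and its atoms are in $\Phi$.

Given $\nu\in\Val_\N$, define a classical map $b$ by recursion. Variables and formulas $\circ\beta$ are false. Put $b(\neg\gamma)=1$ if $\gamma=e_{\nu(\beta)}(\beta)$ for some $\beta\in F_0$, and $b(\neg\gamma)=1-b(\gamma)$ otherwise. This map makes all instances of the axioms of $\mbc$ true, and it encodes $\nu$. So Lemma~\ref{coding} applies.
\end{proof}

For the last result we need the RNmatrix for $\cila$ from \cite{CT}, with respect to which $\cila$ is sound. Its values are $T,t,F$, of which $T$ and $t$ are designated. Every entry of its tables is $\{T\}$, $\{F\}$ or $\{t,T\}$, and $\wedge,\vee,\to$ act classically on designation. The entries for $t\vee t$, $t\to t$, $t\to T$ and $\neg t$ are $\{t,T\}$, and the entry for $\neg T$ is $\{F\}$. The only restriction is that $\alpha\wedge\neg\alpha$ has value $T$ whenever $\alpha$ has value $t$.

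\begin{theorem}[One undecidable axiom for the whole hierarchy]
There is a formula $\alpha$ in two variables, over $\{\wedge,\vee,\to,\neg\}$, such that $L+\alpha$ is undecidable for every logic $L$ which contains $\cplp$ and is contained in $\cila$. This includes $\mbc$, $\cila$ and every $C_n$.
\end{theorem}
\begin{proof}
Take $\Theta_0=\{\vee\}$, $\theta=(p\vee p)\vee q$, $\N=\N_\theta$ and $\alpha=\alpha_\N$. Given $\nu\in\Val_\N$, define a three-valued map $\nu'$ by recursion. The members of $F_0$, and the formulas $e_{\nu(\beta)}(\beta)$ with $\beta\in F_0$, get the value $t$. Variables other than $o$ get $F$. Every other formula gets the unique member of $\{T,F\}$ which its table allows.

The entries listed above show that $\nu'$ is a valuation. It obeys the restriction, because no conjunction gets the value $t$. Moreover, $\chi_a(\beta)$ is designated iff $\nu'(e_a(\beta))=t$, that is, iff $\beta\in F_0$ and $\nu(\beta)=a$. So the formulas designated by $\nu'$ form a $\cila$-theory whose characteristic function encodes $\nu$, and Lemma~\ref{coding} applies. The last assertion follows from the inclusions $C_n\subseteq C_1\subseteq\cila$ \cite{dC,CT}.
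\end{proof}

\noindent By Corollary~\ref{onevar}, two variables are necessary here for each of $\mbc$, $\cila$ and $C_n$.

\section{Final remarks}\label{secfinal}

The truth-tables for $C_n$ exist for a syntactic reason, which has little to do with paraconsistency: the cones of covering formulas are nested or disjoint. Among the formats considered here, this is also the only possible reason for decidability. A format either admits finite truth-tables throughout, or it contains an undecidable logic.

The dichotomy classifies formats and not individual presentations. A non-covering formula can be harmless in a particular restriction, as in Example~\ref{extree}(3), and a presentation which is not tree-like may still be analytic. Theorem~\ref{criterion} detects this. We have not classified the individual sets $P$ such that all restrictions on $P$ admit analytic expansions.

The expansions of Theorem~\ref{main} are very large, and the hand-made tables of \cite{CT} are far smaller. For applications such as \cite{LOP}, it would be useful to search for small expansions and to certify their analyticity by Theorem~\ref{criterion}.

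Finally, the level valuations used for modal and intuitionistic logics \cite{Gr,LCL} constrain one valuation by requiring the existence of others. Such conditions are not schematic restrictions in our sense, and a corresponding dichotomy for them remains to be found.

\begin{thebibliography}{99}\small

\bibitem{Av} A. Avron. Non-deterministic semantics for logics with a consistency operator. \emph{Int. J. Approx. Reasoning} 45 (2007), 271--287.

\bibitem{AKZ} A. Avron, B. Konikowska and A. Zamansky. Cut-free sequent calculi for C-systems with generalized finite-valued semantics. \emph{J. Logic Comput.} 23 (2013), 517--540.

\bibitem{AL} A. Avron and I. Lev. Non-deterministic multiple-valued structures. \emph{J. Logic Comput.} 15 (2005), 241--261.

\bibitem{AZ} A. Avron and Y. Zohar. Rexpansions of nondeterministic matrices and their applications in nonclassical logics. \emph{Rev. Symb. Log.} 12 (2019), 173--200.

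\bibitem{BG} D. Basin and H. Ganzinger. Automated complexity analysis based on ordered resolution. \emph{J. ACM} 48 (2001), 70--109.

\bibitem{CM} C. Caleiro and S. Marcelino. On axioms and rexpansions. arXiv:2102.05419, 2021.

\bibitem{CLSZ} A. Ciabattoni, O. Lahav, L. Spendier and A. Zamansky. Taming paraconsistent (and other) logics: an algorithmic approach. \emph{ACM Trans. Comput. Log.} 16(1) (2014), article 5.

\bibitem{CC} H. Comon-Lundh and V. Cortier. New decidability results for fragments of first-order logic and application to cryptographic protocols. In \emph{RTA 2003}, Springer, 2003.

\bibitem{CO} M. E. Coniglio and R. Ongaratto. A taxonomy for controlling (in)consistency. arXiv:2604.18766, 2026.

\bibitem{CT} M. E. Coniglio and G. V. Toledo. A simple decision procedure for da Costa's $C_n$ logics by Restricted Nmatrix semantics. arXiv:2011.10151, 2020. See also: Two decision procedures for da Costa's $C_n$ logics based on restricted Nmatrix semantics, \emph{Studia Logica} 110 (2022), 601--642.

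\bibitem{CT2} M. E. Coniglio and G. V. Toledo. From inconsistency to incompatibility. arXiv:2202.10540, 2022.

\bibitem{dC} N. C. A. da Costa. \emph{Sistemas Formais Inconsistentes}. Thesis, Universidade do Paran\'a, 1963.

\bibitem{FLTZ} C. Ferm\"uller, A. Leitsch, T. Tammet and N. Zamov. \emph{Resolution Methods for the Decision Problem}. LNCS 679, Springer, 1993.

\bibitem{Gl} M. D. Gladstone. The decidability of one-variable propositional calculi. \emph{Notre Dame J. Formal Logic} 20 (1979), 438--450.

\bibitem{Gr} L. Gr\"atz. Truth tables for modal logics T and S4, by using three-valued non-deterministic level semantics. \emph{J. Logic Comput.} 32 (2022), 129--157.

\bibitem{Hu} C. E. Hughes. Two variable implicational calculi of prescribed many-one degrees of unsolvability. \emph{J. Symb. Log.} 41 (1976), 39--44.

\bibitem{LZ} O. Lahav and Y. Zohar. Pure sequent calculi: analyticity and decision procedure. \emph{ACM Trans. Comput. Log.} 20(3) (2019).

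\bibitem{LCL} R. Leme, M. E. Coniglio and B. Lopes. A new decision method for intuitionistic logic by 3-valued non-deterministic truth-tables. arXiv:2308.13664, 2023.

\bibitem{LOP} R. Leme, C. Olarte and E. Pimentel. Efficient decision procedures for RNmatrix semantics. arXiv:2605.01845, 2026.

\bibitem{LP} S. Linial and E. L. Post. Recursive unsolvability of the deducibility, Tarski's completeness, and independence of axioms problems of propositional calculus (abstract). \emph{Bull. Amer. Math. Soc.} 55 (1949), 50.

\bibitem{Pr} V. R. Pratt. Models of program logics. In \emph{FOCS 1979}, 115--122.

\bibitem{Ro} R. M. Robinson. Undecidability and nonperiodicity for tilings of the plane. \emph{Invent. Math.} 12 (1971), 177--209.

\bibitem{SV} H. Seidl and K. N. Verma. Flat and one-variable clauses: complexity of verifying cryptographic protocols with single blind copying. arXiv:cs/0511014, 2005.

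\bibitem{Ya} M. Yannakakis. Algorithms for acyclic database schemes. In \emph{VLDB 1981}, 82--94.

\end{thebibliography}

\end{document}
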